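\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\oG}{\overline{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Cube-free degree]{Hopf--Galois structures on Galois extensions of cube-free degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

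\begin{abstract}
Let $\Gamma$ and $G$ be any two groups of the same cube-free order. We give a formula for the number of Hopf--Galois structures of type $G$ on a Galois extension with group $\Gamma$. It is a sum of products of explicit local factors, one for each odd prime dividing the order of the Fitting subgroup $F(G)$. Cyclic Sylow subgroups of any odd order are also allowed.

In odd degree the sum runs over the epimorphisms from $\Gamma$ onto the abelian group $G/F(G)$, and we deduce exactly which types occur. The formula extends the known counts in squarefree degree and in degree $p^2q$, and corrects four entries of the latter.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem, and earlier work}

Consider a finite Galois extension with group $\Gamma$. By the theorem of Greither and Pareigis \cite{GP}, each Hopf--Galois structure on it has a \emph{type}, which is a group $G$ of order $|\Gamma|$. Byott \cite{By96} moved the enumeration of these structures into the holomorph $\Hol(G)=G\rtimes\Aut(G)$, which acts on $G$ by $(g,\alpha)y=g\alpha(y)$.

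\begin{definition}
For groups $\Gamma$ and $G$ of the same finite order, $e(\Gamma,G)$ is the number of Hopf--Galois structures of type $G$ on a Galois extension with group $\Gamma$, and $e'(\Gamma,G)$ is the number of regular subgroups of $\Hol(G)$ isomorphic to $\Gamma$.
\end{definition}

Byott's result is
\begin{equation}\label{eq:byott}
e(\Gamma,G)=\frac{|\Aut(\Gamma)|}{|\Aut(G)|}\,e'(\Gamma,G)
=\frac{\#\{\text{transitive homomorphisms }\Gamma\to\Hol(G)\}}{|\Aut(G)|}.
\end{equation}
The number $e'(\Gamma,G)$ also counts the skew braces $(G,\cdot,\circ)$ with $(G,\circ)\cong\Gamma$ \cite[Theorem 4.2]{GV}.

Alabdali and Byott \cite{AB} computed $e(\Gamma,G)$ in all squarefree degrees. Degrees with a repeated prime factor have mostly been treated one shape at a time. Campedel, Caranti and Del Corso settled degree $p^2q$, $p$ odd, first for cyclic Sylow $p$-subgroups \cite{CCD20} and then for elementary abelian ones \cite{CCD23}. Acri and Bonatto \cite{AcB} classified the skew braces of that order, and Arvind and Panja \cite{AP} studied degree $p^nq$ with cyclic Sylow subgroups. Recently Crespo \cite{Cr} showed how to build skew braces from an abelian normal Hall subgroup and a complement. She applied this to odd order $p^2q^2$, when the Sylow subgroup for the larger prime is cyclic. For results on which types occur, in the presence of cyclic Sylow subgroups, see \cite{Ko98,Ts,Da}.

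In this paper we treat all cube-free degrees at once. We place no condition on the number of primes or on the congruences between them, and the groups need not be soluble.

\subsection{The methods}

Passing to a quotient of $G$ by a characteristic subgroup is a standard device, used for instance in \cite{By04}. We factor out the odd part $F$ of the Fitting subgroup. Once the action of $\Gamma$ on $G/F$ is fixed, the problem of lifting it to $G$ splits into independent problems, one for each prime dividing $|F|$. This is an analogue for arbitrary groups of Byott's reduction for nilpotent groups \cite{By13}.

To solve the problem at one prime, we write the elements of the holomorph in terms of left and right multiplications, as Carnahan and Childs \cite{CC} did for simple groups. A lift then consists of two linear representations of $\Gamma$, each with a $1$-cocycle. The two representations come from the gamma functions of a skew brace and of its opposite \cite{KT}. They underlie the duality and gluing arguments of \cite{CCD23}, and they also appear in \cite{Cr}. We count the cocycles cohomologically, and what remains is to count points on a projective line. No list of the groups of the given order is needed.

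\subsection{Hopf--Galois structures of cube-free degree}

\begin{definition}
A finite group is \emph{admissible} if
\begin{enumerate}
\item its order is not divisible by $8$;
\item for each prime $p$, its Sylow $p$-subgroups are cyclic or of order $p^2$;
\item it is a direct product of a soluble group and a \emph{simple factor}, which is either trivial or $\PSL(2,\ell)$ for a prime $\ell\ge5$.
\end{enumerate}
\end{definition}

Dietrich and Eick \cite{DE} proved that (3) holds for every group of cube-free order, so all such groups are admissible. So is every group of odd order satisfying (2).

Fix admissible groups $\Gamma$ and $G$ of order $n$. Let $O$ be the largest normal subgroup of $G$ of odd order, let $F$ be the Fitting subgroup of $O$, and put $Q=G/F$. Let $N$ be the group of automorphisms that $\Aut(G)$ induces on $Q$. Define
\[
\Theta=\{\text{homomorphisms }\theta\colon\Gamma\to Q\rtimes N\le\Hol(Q)\text{ that are transitive on }Q\}.
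\]
The stabiliser $\Gamma_\theta$ of $1\in Q$ has order $|F|$.

Let $p$ be an odd prime. Factor out from $G$ its simple factor, and then the largest normal $p'$-subgroup. The result is a group $\oG=B\rtimes H$, where $B$ is an abelian $p$-group, written additively, and $H$ is a $p'$-subgroup of $\Aut(B)$ (Lemma~\ref{lem:soluble}). Let $A\le B$ be the image of $F$. The corresponding quotient of $\Gamma$ has a normal Sylow $p$-subgroup $P$, which is a $\Gamma$-module. For soluble groups, $B$ and $P$ are just Sylow $p$-subgroups of $G$ and $\Gamma$.

Each $\theta\in\Theta$ gives the following data at $p$.
\begin{itemize}
\item The intersection $P_\theta$ of $P$ with the image of $\Gamma_\theta$.
\item The induced homomorphism $\Gamma\to\Hol(H)$, written $x\mapsto(\kappa(x),\gamma(x))$. A character $\chi$ of $H$ is called \emph{fixed} if it is invariant under $\gamma(\Gamma)$. In that case $\chi\circ\kappa$ is a character of $\Gamma$, which we also denote by $\chi$.
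\item When $1\ne A\ne B$, the character $t'$ by which the automorphism part of $\theta$ acts on $B/(A+pB)$.
\end{itemize}

Characters are homomorphisms to $\F_p^\times$ unless we say otherwise, and a \emph{line} is a one-dimensional subspace. Put $P^*=\Hom(P,\F_p)$. For characters $t,\chi$ of $\Gamma$ put
\begin{gather*}
P^*(t)=\{f\in P^*: f(xa)=t(x)f(a)\text{ for all }x\in\Gamma,\ a\in P\},\\
X_\chi(t)=\{t,\chi t\},\qquad W_\chi(t)=P^*(t)+P^*(\chi t),\\
c_\chi(t)=\begin{cases}1&\text{if }1\in X_\chi(t),\\ p&\text{otherwise,}\end{cases}
\qquad
d(t)=\begin{cases}p&\text{if }t=1,\\ 1&\text{otherwise.}\end{cases}
\end{gather*}
For a given $\chi$, at most four characters $t$ have $W_\chi(t)\neq0$. For subspaces $W,W'$ of $P^*$, let $m(W,W')$ be the number of ordered pairs of distinct lines $\xi\subseteq W$, $\xi'\subseteq W'$.

\begin{theorem}\label{thm:main}
Let $\Gamma$ and $G$ be admissible groups of order $n$, for instance any two groups of the same cube-free order. If for some odd prime $p$ their Sylow $p$-subgroups are not isomorphic, or $|P|<|B|$, then $e(\Gamma,G)=0$. Otherwise
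\begin{equation}\label{eq:main}
e(\Gamma,G)=\frac1{|N|}\sum_{\theta\in\Theta}\ \prod_{p\,\mid\,|F|}w_p(\theta),
\end{equation}
where $w_p=w_p(\theta)$ is given as follows.

\smallskip\noindent\textup{\textbf{Type I:}} $B$ is cyclic of order $p^k\ge p^2$. Let $|A|=p^i$, and let $\chi$ and $\psi$ be the characters of $H$ on $B/pB$ and of $\Gamma$ on $P/pP$. Then
\[
w_p=d(\psi)^{k-1}\!\!\sum_{t\in\{\psi,\,\psi/\chi\}}\!\!c_\chi(t)^k\quad\text{if }A=B,
\qquad
w_p=\bigl(d(\psi)\,c_\chi(t')\bigr)^i\quad\text{if }A\ne B.
\]

\smallskip\noindent\textup{\textbf{Type II:}} $|A|=p$ and $B$ is elementary abelian. Let $\chi$ be the character of $H$ on $A$, and let $m_\theta(t)$ be the number of lines of $W_\chi(t)$ that do not vanish on $P_\theta$. Then
\[
w_p=\sum_t c_\chi(t)\,m_\theta(t)\,\varepsilon(t).
\]
Here $\varepsilon(t)=|P_\theta^\perp\cap P^*(t/t')|/d(t/t')$ if $|B|=p^2$ and $H$ consists of scalars, and $\varepsilon(t)=1$ otherwise.

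\smallskip\noindent\textup{\textbf{Type III:}} $A=B\cong\F_p^2$.
\begin{itemize}
\item[(a)] If $H$ is diagonal, with distinct fixed characters $\chi_1,\chi_2$, then
\[
w_p=\sum_{t_1,t_2}c_{\chi_1}(t_1)\,c_{\chi_2}(t_2)\,m\bigl(W_{\chi_1}(t_1),W_{\chi_2}(t_2)\bigr).
\]
\item[(b)] If $H$ is abelian and irreducible, with fixed eigencharacter $\chi\colon H\to\F_{p^2}^\times$, take $t$ and $P^*$ over $\F_{p^2}$. Then
\[
w_p=\sum_t c_\chi(t)^2\cdot\#\{\text{lines of }W_\chi(t)\text{ not defined over }\F_p\}.
\]
\item[(c)] If $H$ consists of scalars, with character $\chi$, and $P$ is reducible, then
\begin{multline*}
w_p=\frac12\sum_{t_1\ne t_2}c_\chi(t_1)\,c_\chi(t_2)\,m\bigl(W_\chi(t_1),W_\chi(t_2)\bigr)
+\sum_{W_\chi(t)=P^*}c_\chi(t)^2\\
+p(p-1)\sum_{\xi}\ \sum_{t:\ \eta^2,\,\eta^*\in X_\chi(t)}\frac{c_\chi(t)}{d(\eta)}.
\end{multline*}
Here $\xi$ runs over the $\Gamma$-stable lines of $P^*$, and the characters $\eta,\eta^*$ are defined by $\xi\subseteq P^*(\eta)$ and $\eta\eta^*=\det P$.
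\item[(d)] If $H$ consists of scalars, $|H|\ne2$, and $P$ is irreducible, then $w_p=p^2$ when $H=1$, and $w_p=2p^2$ otherwise.
\item[(e)] In the remaining cases, which occur only for even $n$,
\[
w_p=\frac{p^2\,|\Aut_\Gamma(P)|}{|C_{\GL(B)}(H)|}\sum_T\frac{\sigma(T)-\delta(T)}{|B_S^\Gamma|\,|B_T^\Gamma|}.
\]
The sum runs over the representations $T\colon\Gamma\to\GL(B)$ with image of order prime to $p$ and with $T(x)hT(x)^{-1}=\gamma(x)(h)$ for $h\in H$. We put $S(x)=\kappa(x)T(x)$, and $B_S,B_T$ denote the corresponding modules. The number $\sigma(T)$ counts the submodules of $B_S\oplus B_T$ isomorphic to $P$. The number $\delta(T)$ counts the module isomorphisms $B_T\to B_S$ of determinant $-1$ if $B_T\cong P$, and is $0$ otherwise.
\end{itemize}
\end{theorem}

The next result describes the index set $\Theta$.

\begin{theorem}\label{thm:theta}
The group $Q_0=O/F$ is abelian, and $N$ acts on it through an elementary abelian $2$-group. One of the following holds.
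\begin{itemize}
\item[(i)] $n$ is odd. Then $Q=G/F(G)$ is abelian, and $\Theta$ is the set of epimorphisms $\Gamma\to Q$. The group $N$ consists of the automorphisms of $Q$ that permute, for each $p$, the eigencharacters of $Q$ on $F/F^p$.
\item[(ii)] $Q=Q_0\rtimes D$ with $|D|\in\{2,4\}$. Let $N_D$ be the stabiliser of $D$ in $N$. Then $\Theta$ consists of the triples $(\theta_0,\lambda,\rho)$ such that $\theta_0\colon\Gamma\to D\rtimes N_D$ is a homomorphism transitive on $D$, $\lambda$ and $\rho$ are $1$-cocycles with values in $Q_0$ and $[Q_0,D]$, and $\lambda\rho$ maps the stabiliser of $1\in D$ onto $Q_0$. The actions of $\Gamma$ on these two modules are those of Lemma~\ref{lem:normal}.
\item[(iii)] $G/O=\Pi\cong\PSL(2,\ell)$ for a prime $\ell\ge3$. Then $Q$ is the fibre product of $\Pi$ and $Q_1=Q/Q'$ over $\Pi/\Pi'$, and $N$ induces an elementary abelian $2$-group $N_1$ on $Q_1$. The set $\Theta$ consists of the triples of homomorphisms $f,g\colon\Gamma\to\PGL(2,\ell)$ and $\theta_1\colon\Gamma\to Q_1\rtimes N_1$ such that $f\equiv g$ modulo $\Pi$, and the actions $y\mapsto f(x)yg(x)^{-1}$ on $\Pi$ and $\theta_1$ on $Q_1$ combine to a transitive action on $Q$.
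\end{itemize}
Suppose $\ell\ge5$ in \textup{(iii)}, so that $G=\Pi\times O$. If $\Gamma=\Pi\times L$, then
\[
e(\Gamma,G)=2\,|\Hom(L,\Pi)|\,e(L,O).
\]
If $\Pi$ is not a direct factor of $\Gamma$, then one of $f(\Gamma),g(\Gamma)$ fixes a point of the projective line over $\F_\ell$. The other is transitive on that line, and is $A_4$, $A_5$ or a subgroup of a dihedral group of order $2(\ell+1)$.
\end{theorem}

For odd $n$ the data simplify: $\gamma$ and $t'$ are trivial, $\varepsilon=1$, and $\Gamma_\theta=\ker\theta$. We also obtain an existence criterion.

\begin{corollary}\label{cor:exist}
Let $\Gamma$ be an admissible group of odd order, and let $G$ be any group of the same order. Then $e(\Gamma,G)\ne0$ if and only if the following three conditions hold.
\begin{enumerate}
\item $\Gamma$ and $G$ have isomorphic Sylow $p$-subgroups for every $p$.
\item $G/F(G)$ is a quotient of $\Gamma$.
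\item There is no prime $p$ for which $G$ has a normal Sylow subgroup $B\cong\F_p^2$, the actions of $G$ on $B$ and of $\Gamma$ on $P$ are both non-scalar, and exactly one of them is irreducible.
\end{enumerate}
\end{corollary}

We do not evaluate the outer sum in \eqref{eq:main} in general. In odd degree it is a sum over epimorphisms onto an abelian group, much as in \cite{AB}. In even degree it is a sum over the tuples of Theorem~\ref{thm:theta}. (Even for the number of groups of cube-free order, Dietrich and Jefferies \cite{DJ} doubt that a uniform closed formula exists.) The numbers $e'(\Gamma,G)$ follow from \eqref{eq:byott}, but we do not count isomorphism classes of skew braces.

\section{Tools}

The first step in the next proof is Truman's Sylow theorem for skew braces \cite{Tr}.

\begin{lemma}\label{lem:sylow}
Let $p$ be odd, and suppose that the Sylow $p$-subgroups of $\Gamma$ are cyclic or of order $p^2$. If $e(\Gamma,G)\ne0$, then $\Gamma$ and $G$ have isomorphic Sylow $p$-subgroups.
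\end{lemma}

\begin{proof}
Regard $\Gamma$ as a regular subgroup of $\Hol(G)$. The left cosets of all the Sylow $p$-subgroups of $G$ form a $\Hol(G)$-set of cardinality prime to $p$. So a Sylow $p$-subgroup of $\Gamma$ stabilises one of these cosets, and acts regularly on it. After conjugation by a translation, it acts as a regular subgroup of the holomorph of a Sylow $p$-subgroup of $G$. For odd $p$, a cyclic extension of degree $p^k$ has only structures of cyclic type \cite{Ko98}, and an elementary abelian extension of degree $p^2$ has only structures of elementary abelian type \cite{By96}.
\end{proof}

The following reduction holds for all finite groups $\Gamma,G$ of the same order. Let $F$ be a nilpotent characteristic subgroup of $G$, and define $Q$, $N$, $\Theta$ and $\Gamma_\theta$ from $F$ as before. For each prime $p$ dividing $|F|$, choose a characteristic subgroup $R_p$ of $G$ such that $R_p\cap F$ is the Hall $p'$-subgroup of $F$. Put $G_p=G/R_p$, and let $A_p$ be the image of $F$ in $G_p$. Let $K_p$ be the group of automorphisms of $G_p$ that stabilise $A_p$ and are trivial on $G_p/A_p$.

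Each $\theta\in\Theta$ induces an action of $\Gamma$ on $G_p/A_p$. A \emph{lift} of $\theta$ at $p$ is a homomorphism $\Gamma\to\Hol(G_p)$ whose automorphism part stabilises $A_p$, and which induces this action. A lift is \emph{good} if $\Gamma_\theta$ is transitive on $A_p$.

\begin{proposition}\label{prop:product}
Formula \eqref{eq:main} holds with
\begin{equation}\label{eq:local}
w_p(\theta)=\frac{\#\{\text{good lifts of }\theta\text{ at }p\}}{|K_p|}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the natural map
\begin{equation}\label{eq:fibre}
G\to\Bigl\{(y,(g_p))\in Q\times\prod_p G_p:\ y\text{ and }g_p\text{ have the same image in }G_p/A_p\Bigr\}.
\end{equation}
Its kernel is $F\cap\bigcap_p R_p=1$, and both sides have order $|Q|\prod_p|A_p|$. So it is an isomorphism.

All the subgroups involved are characteristic. Hence an automorphism of $G$ is the same as an element $\nu\in N$ together with, for each $p$, an automorphism of $G_p$ that stabilises $A_p$ and agrees with $\nu$ on $G_p/A_p$. It follows that $|\Aut(G)|=|N|\prod_p|K_p|$. It also follows that a homomorphism $\Gamma\to\Hol(G)$ is the same as a homomorphism $\theta\colon\Gamma\to Q\rtimes N$ together with a lift at each $p$.

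Such a homomorphism is transitive if and only if $\theta\in\Theta$ and $\Gamma_\theta$ is transitive on $F=\prod_pA_p$. The $A_p$ have coprime orders, so the last condition says that every lift is good. Now apply \eqref{eq:byott}.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $Y=B\rtimes H$, where $B$ is an abelian normal Hall subgroup. Put $V=[B,H]$, and let $\Aut(Y)_H$ be the stabiliser of $H$ in $\Aut(Y)$. Every element of $\Hol(Y)$ can be written uniquely as
\[
y\mapsto\lambda\,h\,\tau(y)\,\rho,\qquad\lambda\in B,\quad\rho\in V,\quad h\in H,\quad\tau\in\Aut(Y)_H.
\]
Thus $\Hol(Y)=(B\times V)\rtimes(H\rtimes\Aut(Y)_H)$, where $(h,\tau)$ acts on $B$ by $\lambda\mapsto h\tau(\lambda)h^{-1}$ and on $V$ by $\tau$.
\end{lemma}

\begin{proof}
We have $B=C_B(H)\times V$. By the Schur--Zassenhaus theorem, each complement to $B$ is therefore $\rho^{-1}H\rho$ for a unique $\rho\in V$. So each automorphism of $Y$ is uniquely of the form $y\mapsto\rho^{-1}\tau(y)\rho$. Compose it with left multiplication by $g$, and write $g\rho^{-1}=\lambda h$. The last assertion holds because left and right multiplications commute.
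\end{proof}

\section{Groups of cube-free order}

\begin{lemma}\label{lem:soluble}
Let $L$ be a soluble admissible group.
\begin{enumerate}
\item For each prime $p$ we have $L/O_{p'}(L)=B\rtimes H$, where $B$ is an abelian $p$-group and $H$ is a $p'$-subgroup of $\Aut(B)$.
\item $\Hol(L)$ has no subgroup isomorphic to $\PSL(2,\ell)$ with $\ell\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $L/O_{p'}(L)$, the largest normal $p$-subgroup contains its centraliser. The Sylow subgroups are abelian, so it is a Sylow subgroup and equals its centraliser.

(2) Such a subgroup would embed in $\Aut(L)$. Take a characteristic series of $L$ with elementary abelian factors. These have rank at most $2$. The group $\PSL(2,\ell)$ is simple and contains a four-group, so it does not embed in any $\GL(2,p)$: its image would lie in $\SL(2,p)$, which contains no four-group. Hence it acts trivially on each factor. But the stability group of the series is soluble.
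\end{proof}

\begin{lemma}\label{lem:abelian}
Let $E\le Y$ be characteristic subgroups of an admissible group $G$, with $C_Y(E)=E$ and $Y/E$ of odd order. Then $Y/E$ is abelian, and $\Aut(G)$ induces an elementary abelian $2$-group on it.
\end{lemma}

\begin{proof}
The Sylow $p$-subgroups of $G$ are abelian, so $Y$ induces a $p'$-group on the Sylow $p$-subgroup of $E$. This group acts faithfully on $E/E^p$, which has dimension at most $2$. It has odd order, so it is diagonalisable over $\overline{\F}_p$. As $p$ varies, the eigencharacters separate the elements of $Y/E$, and so $Y/E$ is abelian. An automorphism of $G$ permutes the one or two eigencharacters belonging to each $p$. It is trivial on $Y/E$ if it fixes all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
The group $O$ is soluble and $F$ is abelian, so $C_O(F)=F$. Lemma~\ref{lem:abelian} gives the first assertion. If $G$ is insoluble, then $G=\PSL(2,\ell)\times O$. If $G$ is soluble, Lemma~\ref{lem:soluble}(1) with $p=2$ shows that $G/O$ has order $1$, $2$ or $4$, or is $A_4=\PSL(2,3)$.

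(i) Since $N$ is a $2$-group, $\Gamma$ acts on $Q$ by translations. So $\Theta$ is the set of epimorphisms.

Elements of $N$ permute the eigencharacters. Conversely, let $\nu\in\Aut(Q)$ do so. By \eqref{eq:fibre}, with $G_p=\oG$, it suffices to lift $\nu$ to each $\oG$. If $A=B$, use an isomorphism between the module $B$ and its twist by $\nu$. If $1\neq A\ne B$, then $H$ centralises the cyclic group $B/A$, and $\nu$ is trivial on $H$. The action of $\nu$ on $B/A$ then lifts to an automorphism of $B$ that stabilises $A$ and commutes with $H$.

(ii) Apply Lemma~\ref{lem:normal} to $Q_0\rtimes D$, noting that $N$ contains the inner automorphisms. An element $x$ that fixes $1\in D$ sends $1\in Q$ to $\lambda(x)\rho(x)$.

(iii) Suppose first that $\ell=3$, and let $D$ be a Sylow $2$-subgroup of $G$. Its three involutions are conjugate in $G$. If $D$ acted non-trivially on some $F/F^p$, it would act faithfully. One of its involutions, and hence all three, would then act as $-1$, which is absurd. So $D$ centralises $F$. Also $Q_0$ is central in $Q$, because $A_4$ has no quotient of order $2$. By coprimality $D$ centralises $O$, so $D$ is normal in $G$. Now Lemma~\ref{lem:abelian} applies to $F(G)=D\times F\le G$, and $Q_1=G/F(G)$.

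For every $\ell\ge3$, then, $G$ is the fibre product over $\Pi/\Pi'$ of its quotients by two characteristic subgroups, namely $O$ and a copy of $\Pi'$. Hence $N$ consists of all pairs in $\Aut(\Pi)\times N_1$ that agree on $\Pi/\Pi'$. Since $\Aut(\Pi)=\PGL(2,\ell)$, the group $\Hol(\Pi)$ consists of the maps $y\mapsto fyg^{-1}$ with $f,g\in\PGL(2,\ell)$ and $f\equiv g$ modulo $\Pi$. This gives the description of $\Theta$.

Now let $\ell\ge5$ and $\Gamma=\Pi\times L$. We argue as in \cite{CC}. We have $\Hol(G)=\Hol(\Pi)\times\Hol(O)$, and by Lemma~\ref{lem:soluble}(2) the factor $\Pi$ of $\Gamma$ acts trivially on $O$. So $\Gamma$ is regular on $G$ exactly when $L$ is regular on $O$ and $\Pi$ is regular on $\Pi$. As $\Pi$ has no fixed-point-free automorphism, the last condition says that one of $f|_\Pi,g|_\Pi$ is an automorphism and the other is trivial. If $f|_\Pi$ is the automorphism, then $f(L)=1$, and $g|_L$ is an arbitrary homomorphism to $\Pi$. The formula follows from \eqref{eq:byott}.

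Finally, suppose that $\Pi$ is not a direct factor of $\Gamma$. Then neither $f(\Gamma)$ nor $g(\Gamma)$ contains $\Pi$. One of them, say $f(\Gamma)$, has order divisible by $\ell$, and so fixes a point of the projective line. The elements $g(x)f(x)^{-1}$ exhaust $\Pi$, so $g(\Gamma)$ is transitive on the line. Its order is not divisible by $8$, and Dickson's list of subgroups \cite[II.8.27]{Hu} leaves the stated possibilities.
\end{proof}

\section{The main case distinction}\label{sec:cases}

We apply Proposition~\ref{prop:product} with $G_p=\oG$ and $A_p=A$. By Lemma~\ref{lem:soluble}(2), the simple factor of $\Gamma$ acts trivially under every homomorphism to $\Hol(\oG)$ or $\Hol(\oG/A)$. In particular, $\Gamma$ can be transitive on $\oG$ only if $|P|\ge|B|$. Together with Lemma~\ref{lem:sylow}, this proves the first assertion of Theorem~\ref{thm:main}.

Assume from now on that $|P|\ge|B|$ and that the Sylow $p$-subgroups of $\Gamma$ and $G$ are isomorphic. Fix $\theta\in\Theta$ and a prime $p$ dividing $|F|$. If $|B|\ge p^2$, then $p$ divides the order of neither simple factor, so $P\cong B$ and $|P_\theta|=|A|$. If $|B|=p$, then $P\cong\F_p$ or $\F_p^2$. Exactly one of Types I, II and III occurs.

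In Sections~\ref{sec:cases}--\ref{sec:III} we factor out the simple factor of $\Gamma$, and replace $\Gamma_\theta$ by its image. We identify $P$ with a Sylow $p$-subgroup of $\Gamma$, chosen so that $P_\theta$ is a Sylow $p$-subgroup of $\Gamma_\theta$. Put $R=O_{p'}(\Gamma)$.

\subsection{Lifts as triples}

Put $V=[B,H]$, and let $M$ and $C$ be the normaliser and the centraliser of $H$ in $\Aut(B)$. As $H$ is faithful, $\Aut(\oG)_H=M$. By Lemma~\ref{lem:normal}, a homomorphism $\Gamma\to\Hol(\oG)$ that induces $(\kappa,\gamma)$ on $H$ is a triple $(T,\lambda,\rho)$ of the following kind:
\begin{itemize}
\item $T\colon\Gamma\to M$ is a homomorphism with $T(x)hT(x)^{-1}=\gamma(x)(h)$ for $h\in H$, so that $S=\kappa T$ is also a homomorphism;
\item $\lambda\in Z^1(\Gamma,B_S)$ and $\rho\in Z^1(\Gamma,V_T)$.
\end{itemize}
Apply the same lemma to $(B/A)\rtimes H$. It shows that the triple is a lift exactly when $T$ stabilises $A$ and the reductions of $T,\lambda,\rho$ modulo $A$ are the ones prescribed by $\theta$. It also shows that $K=K_p$ has order
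\begin{equation}\label{eq:K}
|K|=|V\cap A|\cdot\#\{z\in C:\ zA=A\text{ and }z\text{ is trivial on }B/A\}.
\end{equation}

\begin{lemma}\label{lem:unipotent}
Let $B=\F_p^2$. Then $T(\Gamma)$ has a normal Sylow $p$-subgroup. If $H$ does not consist of scalars, then $M$ is a $p'$-group.
\end{lemma}

\begin{proof}
Two distinct subgroups of order $p$ in $\GL(2,p)$ generate $\SL(2,p)$, whose order is divisible by $8$. So a subgroup whose order is not divisible by $8$ has a normal Sylow $p$-subgroup. This applies to $T(\Gamma)$. It also applies to $H\langle z\rangle$, for $z\in M$ of order $p$. Then $z$ centralises $H$, which forces $H$ to consist of scalars.
\end{proof}

Thus $M/C$ is a $p'$-group for every $B$, and so $P$ acts trivially on $H$. It follows that $a\in P$ acts on $B\subseteq\oG$ by
\begin{equation}\label{eq:phi}
y\mapsto\varphi(a)+T(a)y,\qquad\text{where }\varphi=(\lambda+\rho)|_P.
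\end{equation}
We use twice the fact that, in a transitive group of degree divisible by $p^j$, every orbit of a Sylow $p$-subgroup has length divisible by $p^j$. First, a lift is good if and only if $P_\theta$ is transitive on $A$. Second, $P$ is transitive on $B/A$.

\subsection{Counting cocycles}

\begin{lemma}\label{lem:cocycle}
Let $Y$ be a $\Gamma$-module of $p$-power order, and let $P_0$ be a $\Gamma$-submodule of $P$ that acts trivially on $Y$. Restriction to $P_0$ maps $Z^1(\Gamma,Y)$ into $\Hom_\Gamma(P_0,Y)$. If $P_0=P$, this map is onto, and its kernel is the group of coboundaries, of order $|Y|/|Y^\Gamma|$.
\end{lemma}

\begin{proof}
The subgroup $RP_0$ is normal in $\Gamma$, and $H^1(RP_0,Y)=\Hom(P_0,Y^R)$. A class restricted from $\Gamma$ is $\Gamma$-invariant, and coboundaries vanish on $P_0$. This gives the first assertion. The index of $RP$ in $\Gamma$ is prime to $p$, so restriction maps $H^1(\Gamma,Y)$ isomorphically onto $H^1(RP,Y)^\Gamma=\Hom_\Gamma(P,Y)$.
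\end{proof}

For characters $\chi,t$ of $\Gamma$, let $Z_\chi(t)$ be the group of pairs $(\lambda,\rho)\in Z^1(\Gamma,\chi t)\times Z^1(\Gamma,t)$, where we require $\rho=0$ if $\chi=1$. Put $v_\chi=1$ if $\chi=1$, and $v_\chi=p$ otherwise. Distinct eigenspaces of $P^*$ are independent, so Lemma~\ref{lem:cocycle} shows that
\begin{equation}\label{eq:fibres}
Z_\chi(t)\to W_\chi(t),\quad(\lambda,\rho)\mapsto(\lambda+\rho)|_P,\quad\text{is onto, with fibres of size }v_\chi c_\chi(t).
\end{equation}

\section{Type I}

Here $B\cong P\cong\Z/p^k$. As $\Aut(B)$ is abelian, $\gamma$ is trivial. We identify $\F_p^\times$ with the $p'$-part of $(\Z/p^k)^\times$. Then $T=tU$ and $S=\chi tU$, where $t$ is a character and $U\colon\Gamma\to1+p\Z/p^k$ is a homomorphism. Let $a$ generate $P$. Since $p$ is odd and $T(a)\equiv1\pmod p$, the map \eqref{eq:phi} is a $p^k$-cycle exactly when $\varphi(a)$ generates $B$.

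Let $Y\ne0$ be a subgroup or quotient of $B$, on which $\Gamma$ acts by $\eta U$ for a character $\eta$. Write $[\,\cdot\,]$ for $1$ or $0$ according as a condition holds or fails. We claim that
\begin{equation}\label{eq:cyclic}
|Z^1(\Gamma,Y)|=|Y|^{[\eta\ne1]+[\eta=\psi]},
\end{equation}
and that evaluation at $a$, as a map $Z^1(\Gamma,Y)\to Y/pY$, is onto if $\eta=\psi$ and zero otherwise.

If $\psi\ne1$, then $\Gamma$ has no quotient of order $p$. So $U=1$, and Lemma~\ref{lem:cocycle} applies. If $\psi=1$, then $\Gamma=R\rtimes P$, and $U(a)$ is an arbitrary element of $1+p\Z/p^k$. In that case, for $\eta\ne1$ we have $Y^R=0$. There are then $|Y|$ cocycles, all of them coboundaries, and their values at $a$ lie in $pY$. For $\eta=1$ a cocycle is determined by its value at $a$. This value is arbitrary, because $\sum_{j<p^k}U(a)^j\equiv0\pmod{p^k}$. The claim follows.

Suppose that $\psi\in X_\chi(t)$. By \eqref{eq:cyclic}, the number of pairs $(\lambda,\rho)$ with values in $A$ is
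\begin{equation}\label{eq:pairs}
p^i\,|V\cap A|\,c_\chi(t)^i.
\end{equation}

Let $A=B$. Then $t$ is arbitrary, there are $d(\psi)^{k-1}$ choices for $U$, and $|K|=|V|\,p^{k-1}(p-1)$. If $\psi\notin X_\chi(t)$, no lift is good. Otherwise a proportion $1-1/p$ of the pairs counted in \eqref{eq:pairs} are good. Now \eqref{eq:local} gives the first formula of Type I.

Let $A\ne B$. Then $t=t'$. As $P$ is transitive on $B/A$, we have $\psi\in X_\chi(t')$, and $\varphi(a)$ generates $B$ for every lift. So $P$ is regular on $B$, and every lift is good. The reduction of $U$ modulo $A$ is prescribed, which leaves $d(\psi)^i$ choices for $U$. By \eqref{eq:cyclic} we have $|Z^1(\Gamma,B)|=|Z^1(\Gamma,A)|\,|Z^1(\Gamma,B/A)|$, so every cocycle modulo $A$ lifts. Thus \eqref{eq:pairs} is the number of lifts for each $U$. Finally $|K|=|V\cap A|\,p^i$, and we obtain the second formula.

\section{Type II}

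Here $|A|=p$. An element of $M$ that stabilises $A$ centralises $H$, so $\gamma$ is trivial. Write $v=v_\chi=|V\cap A|$.

\subsection{The case where $B=A$ or $H$ is not scalar}

The line $A$ has a unique $H$-stable complement in $B$, and $T$ must stabilise it. The components of $T,\lambda,\rho$ on this complement are prescribed by $\theta$. So a lift amounts to a character $t$, giving the action on $A$, and a pair in $Z_\chi(t)$. It is good exactly when the image of this pair in $W_\chi(t)$ does not vanish on $P_\theta$. By \eqref{eq:fibres}, each $t$ gives $v\,c_\chi(t)(p-1)m_\theta(t)$ good lifts. Since $|K|=v(p-1)$, the formula follows.

\subsection{The case where $|B|=p^2$ and $H$ is scalar}

We prove a lemma that will also serve for Type III. Let $J$ be a line of $B$. In a basis whose first vector spans $J$, the representations that stabilise $J$ are
\[
T=\begin{bmatrix}t&bt'\\0&t'\end{bmatrix},\qquad\text{with characters }t,t'\text{ and }b\in Z^1(\Gamma,t/t').
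\]
Put $u=b|_P$. By Lemma~\ref{lem:cocycle}, $u$ lies in $P^*(t/t')$, and each element of $P^*(t/t')$ comes from $p/d(t/t')$ cocycles $b$.

\begin{lemma}\label{lem:triangular}
Let $P\cong B=\F_p^2$, let $H$ consist of scalars, and let $T$ be as above. Fix $(\lambda',\rho')\in Z_\chi(t')$ such that $\varphi'=(\lambda'+\rho')|_P$ is non-zero. Let $\xi$ be the line spanned by $\varphi'$, and let $m_\xi(t)$ be the number of lines of $W_\chi(t)$ other than $\xi$. Consider the pairs $(\lambda,\rho)$ that reduce to $(\lambda',\rho')$ modulo $J$ and make $P$ transitive on $B$. Their number is $v(p-1)c_\chi(t)m_\xi(t)$ if $u\in\xi$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
Put $P_0=\ker\varphi'$. Then $P$ is transitive on $B$ exactly when $P_0$ is transitive on $J$. If $u=0$, then $b$ is a coboundary. After a change of basis $T$ is diagonal, and \eqref{eq:fibres} gives the count. So assume $u\ne0$.

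The cocycle $\rho'$ lifts to $B_T$ if and only if the cup product $b\cup\rho'$ vanishes in $H^2(\Gamma,t)$. Restriction to the Sylow subgroup $P$ is injective on cohomology. As $p$ is odd, $u\cup\rho'|_P$ vanishes in $H^2(P,\F_p)$ exactly when $\rho'|_P$ is a multiple of $u$. The same holds for $\lambda'$. So if both cocycles lift, then $u\in\xi$.

Conversely, let $u\in\xi$. Then $\varphi'$ is an eigenvector. Either $\rho'=0$, or $\lambda'|_P$ and $\rho'|_P$ lie in different eigenspaces. In both cases one of them is $0$ and the other is $\varphi'$. So both cocycles lift, and the lifts form a coset of $Z_\chi(t)$. This coset has $v\,c_\chi(t)|W_\chi(t)|$ elements.

Now $P_0=\ker u$ is a submodule of $P$, with character $\eta^*$ say. It acts trivially on $B_S$ and $B_T$, and $\lambda,\rho$ map it into $J$. So $P_0$ is transitive on $J$ exactly when $\varphi|_{P_0}\ne0$.

If $\eta^*\notin X_\chi(t)$, then $\lambda$ and $\rho$ vanish on $P_0$ by Lemma~\ref{lem:cocycle}, and also $m_\xi(t)=0$. If $\eta^*\in X_\chi(t)$, then $W_\chi(t)$ restricts onto $\Hom(P_0,\F_p)$, since $P$ is semisimple. So $\varphi|_{P_0}\ne0$ for a proportion $1-1/p$ of the lifts. In this case $m_\xi(t)=|W_\chi(t)|/p$, and the count follows.
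\end{proof}

Apply the lemma with $J=A$ and with $(t',\lambda',\rho')$ prescribed by $\theta$. As $P$ is transitive on $B/A$, we have $\varphi'\ne0$ and $\ker\varphi'=P_\theta$. So $\xi=P_\theta^\perp$ and $m_\xi=m_\theta$. For each $t$, there are $p\,\varepsilon(t)$ cocycles $b$ with $u\in\xi$. Since $|K|=vp(p-1)$, we obtain $w_p=\sum_tc_\chi(t)m_\theta(t)\varepsilon(t)$.

\section{Type III}\label{sec:III}

Here $A=B=\F_p^2$ and $P_\theta=P$. Every triple is a lift, and $|K|=|V||C|$. If $T(P)=1$, then the lift is good exactly when the linear map $\varphi\colon P\to B$ is bijective.

If $T(P)\ne1$, then Lemma~\ref{lem:unipotent} shows that $H$ is scalar and that $T$ stabilises a unique line $J$. In the notation of Lemma~\ref{lem:triangular}, $u$ is then a non-zero eigenvector in $P^*$. So $T(P)\ne1$ can occur only in case (c).

\subsection{Cases (a) and (b)}

Suppose that $H$ is diagonal, with fixed characters $\chi_1,\chi_2$, possibly equal, and that $T=\diag(t_1,t_2)$. The two coordinates of $\varphi$ range over $W_{\chi_1}(t_1)$ and $W_{\chi_2}(t_2)$, and they must be linearly independent. By \eqref{eq:fibres}, the number of good lifts with this $T$ is
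\begin{equation}\label{eq:diag}
|V|\,(p-1)^2\,c_{\chi_1}(t_1)\,c_{\chi_2}(t_2)\,m\bigl(W_{\chi_1}(t_1),W_{\chi_2}(t_2)\bigr).
\end{equation}
In case (a), $C$ is the diagonal group, of order $(p-1)^2$, and $T$ is an arbitrary homomorphism to $C$. The formula follows.

In case (b), identify $B=V$ with $\F_{p^2}$, so that $C=\F_{p^2}^\times$. Then $T$ is an arbitrary character $t\colon\Gamma\to\F_{p^2}^\times$. By Lemma~\ref{lem:cocycle}, each $\varphi\in W_\chi(t)\subseteq\Hom(P,\F_{p^2})$ comes from $p^2c_\chi(t)^2$ pairs $(\lambda,\rho)$. It is bijective exactly when it spans a line that is not defined over $\F_p$. Each line has $p^2-1$ generators and $|K|=p^2(p^2-1)$, so the formula follows.

\subsection{Case (c)}

Here $C=\GL(2,p)$ has order $p(p+1)(p-1)^2$, and $|V|=v^2$ with $v=v_\chi$.

Suppose first that $T(P)=1$. If $T$ is irreducible, then so is $S$, and $\varphi=0$. Otherwise $T$ is conjugate to some $\diag(t_1,t_2)$. An unordered pair of distinct characters accounts for $|C|/(p-1)^2$ representations, and a pair of equal characters for one. Moreover $m(W,W)$ is $p(p+1)$ if $W=P^*$, and $0$ otherwise. So \eqref{eq:diag} gives the first two sums in (c).

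Now suppose that $T(P)\ne1$. There are $p+1$ choices for $J$. For a good lift we have $\varphi'\ne0$, and by Lemma~\ref{lem:triangular} the line $\xi$ spanned by $\varphi'$ contains $u$. So $\xi$ is stable, with character $\eta=t/t'$. The condition $\xi\subseteq W_\chi(t')$ says that $\eta\in X_\chi(t')$, that is, $\eta^2\in X_\chi(t)$. Given $J$, $\xi$ and such a $t$, there are
\begin{itemize}
\item $v(p-1)c_\chi(t')$ choices for $(\lambda',\rho')$, by \eqref{eq:fibres};
\item $p(p-1)/d(\eta)$ choices for $b$;
\item $v(p-1)c_\chi(t)m_\xi(t)$ choices for $(\lambda,\rho)$, by Lemma~\ref{lem:triangular}.
\end{itemize}
Summing over $J$ and dividing by $|K|$, we see that $(\xi,t)$ contributes
\[
(p-1)\,c_\chi(t')\,m_\xi(t)\,c_\chi(t)/d(\eta).
\]
We have $m_\xi(t)=0$ unless $\eta^*\in X_\chi(t)$. When $\eta^*\in X_\chi(t)$, the number $m_\xi(t)$ is $p$ if $\eta\in X_\chi(t)$, and $1$ if not. But $\eta\in X_\chi(t)$ is equivalent to $1\in X_\chi(t')$. So $c_\chi(t')m_\xi(t)=p$ in both cases, which gives the third sum.

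\subsection{Cases (d) and (e)}

Here $T(P)=1$. Let $I(T)$ be the number of pairs $(f_1,f_2)\in\Hom_\Gamma(P,B_S)\times\Hom_\Gamma(P,V_T)$ such that $f_1+f_2$ is bijective. Lemma~\ref{lem:cocycle} gives
\begin{equation}\label{eq:I}
w_p=\frac{p^2}{|C|}\sum_T\frac{I(T)}{|B_S^\Gamma|\,|V_T^\Gamma|}.
\end{equation}

In case (d), $I(T)$ vanishes unless $B_S\cong P$ or $V_T\cong P$. The second possibility requires $H\ne1$. The two cannot hold together, since taking determinants would give $\chi^2=1$. Each possibility accounts for $|C|/|\Aut_\Gamma(P)|$ representations $T$. For these, $I(T)=|\Aut_\Gamma(P)|$ and there are no non-zero fixed vectors. So each possibility contributes $p^2$.

In case (e), one of the following holds:
\begin{itemize}
\item $H=\{\pm1\}$ and $P$ is irreducible;
\item $H$ is abelian and $\gamma(\Gamma)$ interchanges its two distinct eigencharacters;
\item $H$ is non-abelian, and hence irreducible.
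\end{itemize}
Each of these requires $n$ to be even, and in each we have $V=B$. In the last two no line is stable under both $S$ and $T$, since it would be stable under $\kappa(\Gamma)=H$ as well as $T$. So in all three, no submodule of $B_S\oplus B_T$ of the form $J\oplus J$ is isomorphic to $P$.

The quotient $I(T)/|\Aut_\Gamma(P)|$ is the number of submodules $Y\cong P$ of $B_S\oplus B_T$ that contain no vector $(-y,y)$ with $y\ne0$. Suppose that $Y\cong P$ does contain such a vector. As $Y\ne\langle y\rangle\oplus\langle y\rangle$, one of its two projections is bijective. So $Y$ is the graph of a module homomorphism $s$, in one direction or the other, with eigenvalue $-1$.

For every module homomorphism $s\colon B_T\to B_S$ we have $T(x)sT(x)^{-1}=\kappa(x)^{-1}s$. In the other direction we have $T(x)sT(x)^{-1}=s\kappa(x)$. In both cases $\tr(hs)=\tr(s)$ for all $h\in H$. Since $C_B(H)=0$, we have $\sum_{h\in H}h=0$, and therefore $\tr(s)=0$.

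Thus $s$ has eigenvalue $-1$ if and only if $\det(s)=-1$. The submodules to be discarded are therefore the graphs of the $\delta(T)$ isomorphisms in the statement. So $I(T)=|\Aut_\Gamma(P)|\,(\sigma(T)-\delta(T))$, and \eqref{eq:I} gives (e).

\section{Conclusions}

\subsection{The main results}

Sections~\ref{sec:cases}--\ref{sec:III} evaluate \eqref{eq:local} in every case. With Proposition~\ref{prop:product}, this proves Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
By Lemma~\ref{lem:sylow}, condition (1) is necessary. Assume it, so that $G$ is admissible. By Theorem~\ref{thm:theta}(i), condition (2) says that $\Theta$ is not empty. It remains to see that, for each $\theta$, the factor $w_p$ vanishes exactly at the primes excluded in (3).

The factors of Types I, III(c) and III(d) are positive. In Type II the line or zero subspace $P_\theta^\perp$ is $\Gamma$-stable, and a stable line complementary to it gives a positive term. In Type III(a), $w_p$ is positive if and only if $P$ is reducible.

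In Type III(b), $w_p$ is positive if $\Gamma$ acts on $P$ by scalars. It is also positive if $P$ is irreducible, because $\Gamma$ has odd order and so has eigenlines over $\F_{p^2}$. Suppose instead that $P$ is the sum of two distinct characters over $\F_p$. A line not defined over $\F_p$ can then lie in $W_\chi(t)$ only if $\chi$ is the ratio of these characters. This is impossible, as $\chi$ is not $\F_p$-valued. So $w_p=0$.
\end{proof}

\subsection{Squarefree degree}

Only Type II occurs, with $A=B$. Let $\psi$ be the character of $\Gamma$ on $P$. Then $w_p=\sum_{t\in\{\psi,\psi/\chi\}}c_\chi(t)$, which is one of $1$, $2$, $p$, $p+1$ and $2p$. These are the factors that appear in the main theorem of \cite{AB}.

\subsection{Degree $p^2q$}

Let $q$ be an odd prime dividing $p-1$. In the numbering of \cite{CCD23}, the groups $\F_p^2\rtimes C_q$ with eigenvalues $\zeta,\zeta^k$, where $\zeta$ has order $q$, are of type 7 for $k=1$, of type 9 for $k=-1$, and of type 8, written $G_k$, for $k\ne0,\pm1$. For these groups $Q=C_q$. We have $|N|=2$ for type 9, and $|N|=1$ otherwise.

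Write characters additively, as elements of $\F_q$. Let $\Gamma$ have distinct non-zero characters $a,b$ on $P$, and let $G$ have parameter $k\ne0,1$. The elements of $\Theta$ correspond to the $j\in\F_q^\times$, with $(\chi_1,\chi_2)=(j,jk)$. The formula of III(a) can be rearranged as
\[
w_p=\sum_{\xi_1\ne\xi_2}\omega_j(\xi_1)\,\omega_{jk}(\xi_2),\qquad\text{where }\omega_j(\xi)=\sum_{t:\ \xi\subseteq W_j(t)}c_j(t).
\]
On the eigenline with character $x\in\{a,b\}$, the weight $\omega_j$ is $p+1$ if $j=\pm x$, and $2p$ otherwise. On each of the other $p-1$ lines, it is $p$ if $j=\pm(a-b)$, and $0$ otherwise. Summing over $j$ gives
\begin{multline}\label{eq:89}
|N|\,e(\Gamma,G)=8p(2p^2+pq-5p+2)+2(p-1)^2(\alpha-p\beta)\\
+2p^2(p-1)(p-2)\,[k=-1],
\end{multline}
where
\[
\alpha=[k=\pm a/b]+[k=\pm b/a],\qquad
\beta=\sum_{x\in\{a,b\}}\bigl([x=\pm k(a-b)]+[kx=\pm(a-b)]\bigr).
\]
This single formula covers all the entries of \cite{CCD23} in which both groups have type 8 or 9.

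If $\Gamma$ and $G$ both have type 7, then III(c) gives $w_p=p^4+p^3+p^2+1$ for $j=\pm1$, and $w_p=p^4+p^3+2p^2$ for the other $q-3$ values of $j$.

The following four values differ from those printed in the main theorem of the March 2023 version of \cite{CCD23}.
\[
\begin{array}{|c|c|c|l|}
\hline
\Gamma&G&q&e(\Gamma,G)\\
\hline
7&7&q\ge3&2+2(q-2)p^2+(q-1)p^3(p+1)\\
G_2&9&q>3&p(p^3+3p^2-14p+4pq+6)\\
9&G_2&q=5&8p(p+1)^2\\
9&9&q=3&p^4+p^3+4p^2+2\\
\hline
\end{array}
\]
The first three agree with what one obtains by adding the lengths of the conjugacy classes listed in that paper and applying \eqref{eq:byott}. The fourth discrepancy comes from its case (B1) for type 9. When $q=3$ we have $(q-1)/2\equiv-2\pmod q$, so that case has $p$ invariant Sylow $q$-subgroups. It therefore contributes $2p(p-1)$ regular subgroups rather than $2p^2(p-1)$, which accounts exactly for the difference.

\end{document}
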